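\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MC}{M_{\mathbb{C}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Coherent states on squashed spheres and geodesic orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the heat kernel coherent states of a compact homogeneous Riemannian manifold have a resolution of the identity. We prove that if they have one for all small values of Planck's constant, then the imaginary-time geodesic flow maps the phase space diffeomorphically onto the complexified configuration space. In particular, the sectional curvature is nonnegative.

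For geodesic orbit spaces we prove the converse, and we show that both properties are equivalent to the nonnegativity of one quadratic form read off from the spectrum. When the form is nonnegative there is a unitary Segal--Bargmann transform with a smooth positive density. Otherwise no measure makes the coherent states into even a frame.

We also settle the question for every homogeneous metric on a sphere. The resolution of the identity survives precisely when the round metric is deformed by shrinking the fibers of a Hopf fibration, or of two nested ones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction\label{intro.sec}}

In \cite{HM1} B. Hall and J. Mitchell studied a quantum particle on the round sphere $S^{d}$. Using ideas of Thiemann \cite{T1} and of Kowalski and Rembieli\'{n}ski \cite{KR}, they obtained coherent states by applying the heat operator to position eigenvectors and continuing analytically in the label. Their central result is a resolution of the identity whose density is the heat kernel of hyperbolic space.

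That result belongs to a theory begun by Hall \cite{H} for compact Lie groups with bi-invariant metrics. Hall's theorem descends to quotients with normal homogeneous metrics, and Stenzel \cite{St} found its intrinsic form on compact symmetric spaces. Later extensions include a magnetic field on $S^{2}$ \cite{HM2} and a complex time parameter \cite{DHK}. In all of these works the kinetic energy is the Casimir operator of a positive definite invariant inner product. On noncompact spaces a positive density can fail to exist \cite{KTX,KOS}. Thiemann's ``complexifier'' construction of the states makes sense much more generally \cite{T2}, but it does not say whether they resolve the identity.

There is a parallel classical question. Following geodesics for an imaginary time produces the adapted complex structure of Lempert--Sz\H{o}ke \cite{LS} and Guillemin--Stenzel \cite{GS}; see \cite{HK}. When this structure exists on the whole phase space, one speaks of an \textit{entire Grauert tube}. Normal homogeneous spaces have entire tubes, and further examples come from taking quotients \cite{Sz,Ag}. Halverscheid and Iannuzzi \cite{HI} characterized the maximal domain of the structure for a class of homogeneous spaces. Aslam, Burns, and Irvine \cite{ABI} determined which left-invariant metrics on $\mathrm{SU}(2)$ have entire tubes.

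Our aim is to connect the two questions and to answer both for two classes of spaces. The first consists of the compact \textit{geodesic orbit spaces}, on which every geodesic is an orbit of a one-parameter group of isometries \cite{KV}. It contains the compact symmetric, normal homogeneous, naturally reductive, and weakly symmetric spaces \cite{KV,BKV}. The second consists of all homogeneous spheres. To our knowledge, neither the link between the two questions nor a necessary and sufficient condition for the resolution of the identity in these classes has been given before.

\section{Main results\label{main.sec}}

Let $G$ be a compact connected Lie group and let $M=G/K$ carry an arbitrary $G$-invariant Riemannian metric. We write $d$ for the dimension, $\Delta\leq0$ for the Laplacian, and $dx$ for the invariant probability measure. The complexification of $M$ is $\MC=G_{\C}/K_{\C}$.

In Section \ref{complex.sec} we discuss the classical complexifier map
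\[
\ba(\eta)=\gamma_{\eta}(i),\qquad\eta\in T^{\ast}M,
\]
where $\gamma_{\eta}$ is the geodesic with initial momentum $\eta$. In Section \ref{coherent.sec} we construct the coherent states
\[
|\psi_{a}^{\tau}\rangle=e^{\tau\Delta/2}|\delta_{a}\rangle,\qquad a\in\MC,
\]
where $\tau>0$ is Planck's constant in dimensionless form. We compare three properties.

\begin{itemize}
\item[(R)] \textit{Resolution of the identity.} For every $\tau>0$ there is a positive Borel measure $\mu_{\tau}$ on $\MC$ such that, weakly,
\begin{equation}
I=\int_{\MC}|\psi_{a}^{\tau}\rangle\langle\psi_{a}^{\tau}|\,d\mu_{\tau}(a).\label{res}
\end{equation}
\item[(F)] \textit{Frame property.} For some $\tau>0$ there are a positive Borel measure $\mu$ and constants $0<A\leq B<\infty$ such that
\begin{equation}
A\,I\leq\int_{\MC}|\psi_{a}^{\tau}\rangle\langle\psi_{a}^{\tau}|\,d\mu(a)\leq B\,I.\label{frame}
\end{equation}
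\item[(P)] \textit{Phase space labeling.} Every geodesic extends to a holomorphic map $\C\rightarrow\MC$, and $\ba:T^{\ast}M\rightarrow\MC$ is a diffeomorphism.
\end{itemize}

No invariance or regularity is required of the measures. For the unit round sphere (P) holds, and Theorem 2 of \cite{HM1} says that (R) holds with the measure
\begin{equation}
d\mu_{\tau}^{d}=\nu_{d}(2\tau,2p)\left(\frac{\sinh2p}{2p}\right)^{d-1}2^{d}\,d\mathbf{p}\,dx.\label{hm}
\end{equation}
Here $\nu_{d}$ is the heat kernel of $d$-dimensional hyperbolic space, $\mathbf{p}$ is the momentum, and $p=|\mathbf{p}|$.

In Section \ref{annihilate.sec} we prove that
\[
\text{(R)}\Longrightarrow\text{(P)}
\]
for \textit{every} compact homogeneous space (Theorem \ref{limit.thm}).

In Section \ref{res.sec} we treat geodesic orbit spaces. There the eigenvalue of $-\Delta$ is a polynomial of degree two in the highest weight. If $q$ denotes its quadratic part, Theorem \ref{res.thm} states that
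\[
\text{(R)}\Longleftrightarrow\text{(F)}\Longleftrightarrow\text{(P)}\Longleftrightarrow q\geq0.
\]
The measure in (\ref{res}) comes from the heat equation of an explicit elliptic operator on $\MC$. Section \ref{sb.sec} gives the corresponding unitary Segal--Bargmann transform.

In Section \ref{sphere.sec} we show that (R), (F), and (P) are equivalent for all homogeneous spheres, including those that are not geodesic orbit spaces, and we list the metrics for which they hold (Theorem \ref{sphere.thm}). Hopf fibers may be shrunk by any factor, but they may not be stretched at all.

\section{Complex coordinates on phase space\label{complex.sec}}

We realize $G$ as a group of unitary matrices and give its Lie algebra $\g$ the inner product $\langle\xi,\xi^{\prime}\rangle=-\tr(\xi\xi^{\prime})$, extended bilinearly to $\g_{\C}=\g+i\g$. Real and imaginary parts in $\g_{\C}$ refer to this splitting.

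We use the following standard facts. The space $\MC$ is a smooth connected affine variety. It contains $M$ as a totally real submanifold and as a deformation retract. Restriction to $M$ identifies the algebra $\A$ of regular functions on $\MC$ with the algebra of $G$-finite functions on $M$.

Let $Q(\eta)=|\eta|^{2}$ on $T^{\ast}M$ and let $E=Q/2$. Then $Q$ extends to a $G_{\C}$-invariant holomorphic function on the holomorphic cotangent bundle $T^{\ast}\MC$, and it is a nondegenerate quadratic form on each fiber. We write $Q(\cdot,\cdot)$ for the associated bilinear form and $\varphi_{z}$ for the local holomorphic Hamiltonian flow of $E$.

The analog of angular momentum is the moment map
\[
\Phi:T^{\ast}\MC\rightarrow\g_{\C},\qquad\langle\Phi(\eta),\xi\rangle=\eta(\xi^{\#}),
\]
where $\xi^{\#}$ is the vector field generated by $\xi$. It is conserved by the flow and takes $T^{\ast}M$ into $\g$. It is linear on each fiber, and injective there because $G_{\C}$ acts transitively.

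Suppose that all geodesics extend holomorphically to $\C$. Hamilton's equations persist under continuation, so each $\varphi_{z}$ is defined and holomorphic near $T^{\ast}M$, and $\ba(\eta)$ is the base point of $\varphi_{i}(\eta)$. By Cartan's formula, the Lie derivative of the canonical form $\theta=\sum p_{k}dx_{k}$ along the flow is $dE$. Hence $\varphi_{i}^{\ast}\theta=\theta+i\,dE$, and taking imaginary parts gives
\begin{equation}
dE(v)=\im\left[\varphi_{i}(\eta)(d\ba(v))\right],\qquad v\in T_{\eta}(T^{\ast}M).\label{cartan}
\end{equation}

\begin{lemma}
\label{cover.lem}If all geodesics extend holomorphically to $\C$ and $\ba$ is a local diffeomorphism, then \textup{(P)} holds.
\end{lemma}

\textit{Proof}. Choose a complete Riemannian metric on $\MC$ and pull it back by $\ba$. A curve $\eta(t)$ of finite length is mapped by $\ba$ into a compact set. Over that set,
\[
|\varphi_{i}(\eta)|\leq C|\Phi(\varphi_{i}(\eta))|=C|\Phi(\eta)|\leq C^{\prime}(1+E(\eta)).
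\]
By (\ref{cartan}), $\log(1+E)$ is bounded along the curve, so the curve stays in a compact set. The pulled-back metric is therefore complete, and $\ba$ is a covering map. On the zero section $\ba$ is the inclusion $M\subset\MC$, so it is surjective on fundamental groups. Thus the covering has one sheet. $\square$

\section{The coherent states\label{coherent.sec}}

Fix a maximal torus of $G$, with Lie algebra $\mathfrak{t}$, and a system of positive roots. We regard weights as elements of $\mathfrak{t}$. Let $\Gamma$ be the set of highest weights occurring in $\A$, and let $\A_{\Lambda}$ be the isotypic component of $\Lambda\in\Gamma$. Put $\A(r)=\bigoplus_{|\Lambda|\leq r}\A_{\Lambda}$. No weight of an irreducible representation is longer than the highest one, so
\begin{equation}
\A(r)\,\A(r^{\prime})\subset\A(r+r^{\prime}).\label{filter}
\end{equation}
The Dirichlet form of $\Delta$ is comparable to that of the Casimir operator. Hence there are $c_{1},c_{2}>0$ with
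\begin{equation}
c_{1}|\Lambda|^{2}\leq-\Delta\leq c_{2}|\Lambda|^{2}\quad\text{on }\A_{\Lambda}.\label{compare}
\end{equation}

Every point of $\MC$ has the form $e^{iY}x$ with $Y\in\g$ and $x\in M$. For $f\in\A_{\Lambda}$ we have
\[
|f(e^{iY}x)|\leq e^{|\Lambda||Y|}(\dim\A_{\Lambda})^{1/2}\Vert f\Vert,
\]
where $\Vert\cdot\Vert$ is the norm of $L^{2}(M)$. The dimensions grow polynomially. So by (\ref{compare}), for each $f\in L^{2}(M)$ the function $e^{\tau\Delta/2}f$ has a holomorphic extension $C_{\tau}f$ to $\MC$, bounded on each compact set by a constant times $\Vert f\Vert$. We define the coherent states by
\[
\langle f|\psi_{a}^{\tau}\rangle=(C_{\tau}\bar{f})(a).
\]
Their position wave functions are the analytically continued heat kernel, so on the round sphere they are the states of \cite{HM1}.

Equation (\ref{res}) says that $C_{\tau}$ is an isometry into $L^{2}(\MC,\mu_{\tau})$. Now $\A$ is dense, and convergence of $f$ in norm implies pointwise convergence of $C_{\tau}f$. Therefore (\ref{res}) is equivalent to
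\begin{equation}
\int_{\MC}|F|^{2}\,d\mu_{\tau}=\Vert e^{-\tau\Delta/2}F\Vert^{2},\qquad F\in\A.\label{moments}
\end{equation}
Likewise, (\ref{frame}) implies
\begin{equation}
A\Vert e^{-\tau\Delta/2}F\Vert^{2}\leq\int_{\MC}|F|^{2}\,d\mu\leq B\Vert e^{-\tau\Delta/2}F\Vert^{2},\qquad F\in\A.\label{frame2}
\end{equation}

When (F) fails, signed or complex densities do not help. Indeed, suppose that (\ref{res}) holds with such a density and that the integral converges absolutely on every pair of vectors. Then the absolute value of the density satisfies (\ref{frame}), with $A=1$ and with $B$ supplied by the closed graph theorem.

\section{The annihilation operators and the classical limit\label{annihilate.sec}}

Let $0<\hbar\leq1$ and $\hat{E}=-\hbar^{2}\Delta/2$. For $F\in\A$ and $z\in\C$, define an operator on $\A$ by
\[
\hat{F}(z)=e^{iz\hat{E}/\hbar}\,F\,e^{-iz\hat{E}/\hbar}.
\]
Its formal adjoint is $\hat{F}^{\ast}(\bar{z})$, where $F^{\ast}\in\A$ is the function equal to $\bar{F}$ on $M$. If $\tau=s\hbar$ with $s>0$, then
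\begin{equation}
C_{\tau}\hat{F}(-is)u=F\,C_{\tau}u.\label{create}
\end{equation}
So $\hat{F}(-is)$ is a creation operator. The annihilation operator $\hat{F}(is)$ has $\psi_{a}^{\tau}$ as a weak eigenvector, with eigenvalue $F(a)$.

\begin{theorem}
\label{limit.thm}Let $M=G/K$ carry any invariant metric. If a resolution of the identity \textup{(\ref{res})} exists for all sufficiently small $\tau>0$, then \textup{(P)} holds. In particular, $M$ has an entire Grauert tube and nonnegative sectional curvature.
\end{theorem}

A resolution of the identity bounds the annihilation operators uniformly in $\hbar$ and gives a sign to their commutators with their adjoints. In the classical limit, the bound excludes singularities of the complex geodesics and the sign excludes critical points of $\ba$.

\textit{Proof of Theorem \ref{limit.thm}}. The hypothesis enters only through the following lemma, which we prove afterwards.

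\begin{lemma}
\label{bound.lem}Suppose that \textup{(\ref{res})} holds for $\tau=s\hbar$. If $F\in\A(r_{0})$ and $u\in\A(r/\hbar)$ is a unit vector, then
\[
\Vert\hat{F}^{\ast}(is)u\Vert\leq\Vert\hat{F}(-is)u\Vert\leq e^{c_{2}(r+r_{0})^{2}s}\sup_{M}|F|.
\]
\end{lemma}

Fix $\eta\in T^{\ast}M$. Take a Gaussian wave packet centered at $\eta$, apply $\chi(\hat{E})$ with $\chi\in C_{c}^{\infty}(\mathbb{R})$ equal to $1$ near $E(\eta)$, and normalize. By (\ref{compare}), the resulting vector $u_{\hbar}$ lies in $\A(r/\hbar)$ for a fixed $r$. In this state the expectation of a semiclassical pseudodifferential operator is its principal symbol at $\eta$, up to $O(\hbar^{1/2})$.

Consider the entire functions
\[
m_{\hbar}(z)=\langle u_{\hbar}|\hat{F}(z)|u_{\hbar}\rangle,\qquad k_{\hbar}(z)=\langle u_{\hbar}|\,[\hat{F}(z),\hat{F}^{\ast}(-z)]\,|u_{\hbar}\rangle.
\]
Evolution in real time is unitary and preserves $\A(r/\hbar)$. So Lemma \ref{bound.lem}, applied to $F$ and to $F^{\ast}$, shows that both functions are bounded on each horizontal strip, uniformly for small $\hbar$. It also shows that
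\begin{equation}
k_{\hbar}(i)=\Vert\hat{F}^{\ast}(-i)u_{\hbar}\Vert^{2}-\Vert\hat{F}(i)u_{\hbar}\Vert^{2}\geq0.\label{hypo}
\end{equation}

By (\ref{filter}) and (\ref{compare}), neither function changes if we place $\tilde{\chi}(\hat{E})$ on both sides of $F$ and $F^{\ast}$, where $\tilde{\chi}\in C_{c}^{\infty}(\mathbb{R})$ equals $1$ on a large fixed interval. We then have pseudodifferential operators with compactly supported symbols. Egorov's theorem \cite[Chs. 11, 15]{Zw} says that their evolutions over bounded real times $t$ are again pseudodifferential, with principal symbols composed with $\varphi_{t}$. Write $F_{t}(\eta)=F(\gamma_{\eta}(t))$ and use the convention $\{x,p\}=1$. We obtain, uniformly for bounded real $t$,
\begin{align}
m_{\hbar}(t)&=F_{t}(\eta)+O(\hbar^{1/2}),\label{eg1}\\
k_{\hbar}(t)&=i\hbar\{F_{t},F_{-t}^{\ast}\}(\eta)+O(\hbar^{3/2}).\label{eg2}
\end{align}

By (\ref{eg1}) and Vitali's theorem, $F(\gamma_{\eta}(t))$ extends to an entire function. Taking for $F$ the coordinates of a closed embedding $\MC\subset\C^{N}$, we see that every geodesic extends holomorphically to $\C$. Thus $F_{z}$ is defined for all complex $z$.

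The entire function $k_{\hbar}(z)-i\hbar\{F_{z},F_{-z}^{\ast}\}(\eta)$ is $O(1)$ on any fixed upper half-disk centered at $0$. By (\ref{eg2}) it is $O(\hbar^{3/2})$ on the diameter. Choose the radius so large that the diameter has harmonic measure greater than $2/3$ as seen from $i$. The two-constants theorem then shows that the function is $o(\hbar)$ at $z=i$. Since $F_{-i}^{\ast}=\overline{F_{i}}$, (\ref{hypo}) gives $i\{F_{i},\overline{F_{i}}\}\geq0$ throughout $T^{\ast}M$. Moreover, $F_{t+is}(\eta)=F_{i}(s\varphi_{t}(\eta))$, and the map $\eta\mapsto s\varphi_{t}(\eta)$ multiplies Poisson brackets by $s$. Hence
\begin{equation}
i\{F_{z},\overline{F_{z}}\}\geq0,\qquad\im z>0.\label{semipos}
\end{equation}

We next make this inequality strict. Let $V$ be the complexified cotangent space of $T^{\ast}M$ at $\eta$. The Poisson bracket defines on $V$ a Hermitian form $h(\alpha)=i\{\alpha,\bar{\alpha}\}$ of signature $(d,d)$. Fix an $h$-orthogonal splitting $V=V_{+}\oplus V_{-}$ into definite subspaces. The spaces
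\[
\Pi_{z}=\{dF_{z}(\eta):F\in\A\}\subset V
\]
have dimension $d$ and depend holomorphically on $z$, since $\varphi_{z}$ is locally biholomorphic. By (\ref{semipos}), for $\im z>0$ the space $\Pi_{z}$ is the graph of a contraction $T(z):V_{+}\rightarrow V_{-}$, holomorphic in $z$.

The expansion $F_{is}=F+is\{F,E\}+O(s^{2})$ gives
\[
i\{F_{is},\overline{F_{is}}\}=2s\,Q(dF,d\bar{F})+O(s^{2}).
\]
Apply this to the span of $d$ elements of $\A$ whose differentials are independent at the base point of $\eta$. We find that $\Vert T(is)\Vert<1$ for small $s>0$. Since $\Vert T(z)\Vert$ is subharmonic and at most $1$, it is less than $1$ on the whole upper half-plane.

Thus $h$ is positive definite on $\Pi_{i}$ and negative definite on $\overline{\Pi_{i}}$, and these two spaces span $V$. A real vector in the kernel of $d\ba$ is annihilated by both, so it is zero. Lemma \ref{cover.lem} now gives (P).

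In the complex structure pulled back by $\ba$, the maps $t+is\mapsto s\varphi_{t}(\eta)$ are holomorphic. This is the defining property of the adapted complex structure, so the tube is entire. Lempert and Sz\H{o}ke \cite{LS} proved that an entire tube forces nonnegative sectional curvature. $\square$

\textit{Proof of Lemma \ref{bound.lem}}. Let $U=C_{\tau}u$. By (\ref{create}), $\Vert\hat{F}(-is)u\Vert$ is the norm of $FU$ in $L^{2}(\mu_{\tau})$. For $v\in\A$ we have
\[
\langle v|\hat{F}^{\ast}(is)u\rangle=\langle\hat{F}(-is)v|u\rangle=\int\overline{C_{\tau}v}\,\bar{F}U\,d\mu_{\tau}.
\]
The Cauchy--Schwarz inequality gives the first bound.

For the second, let $n=\lceil1/\hbar\rceil$, so that $\tau n\leq2s$ and $F^{n}U\in\A(n(r+r_{0}))$. Since $|U|^{2}d\mu_{\tau}$ is a probability measure, H\"{o}lder's inequality, (\ref{moments}), and (\ref{compare}) give
\[
\left(\int|FU|^{2}d\mu_{\tau}\right)^{n}\leq\int|F^{n}U|^{2}d\mu_{\tau}\leq e^{c_{2}\tau n^{2}(r+r_{0})^{2}}\sup_{M}|F|^{2n}.
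\]
Now take the $2n$-th root. $\square$

\section{The resolution of the identity\label{res.sec}}

We call $G/K$ a geodesic orbit space if every geodesic has the form $t\mapsto e^{t\xi}x$ with $\xi\in\g$. Let $\mathfrak{a}\subset\mathfrak{t}$ be the real span of $\Gamma$. The following proposition is proved at the end of this section.

\begin{proposition}
\label{spec.prop}The space $G/K$ is a geodesic orbit space if and only if $-\Delta$ acts on each $\A_{\Lambda}$ as a scalar $\lambda(\Lambda)$. In that case
\[
\lambda(\Lambda)=q(\Lambda)+\ell(\Lambda),
\]
where $q$ is a real quadratic form and $\ell$ is a real linear form on $\mathfrak{a}$. Every highest weight vector $f\in\A_{\Lambda}$ then satisfies $Q(df)=-q(\Lambda)f^{2}$.
\end{proposition}

Of course $q\geq0$ on $\Gamma$. What matters is its sign on the rest of $\mathfrak{a}$.

Let $\Delta_{a}$ be the holomorphic extension of $\Delta$ to $\MC$ and let $\Delta_{\bar{a}}$ be its complex conjugate. Choose an orthonormal basis $\xi_{j}$ of $\g$ and regard the $\xi_{j}^{\#}$ as real vector fields on $\MC$. For a constant $c$, put
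\begin{equation}
\mathcal{L}=-\frac{1}{2}(\Delta_{a}+\Delta_{\bar{a}})+\frac{c}{4}\sum_{j}(\xi_{j}^{\#})^{2}.\label{L}
\end{equation}

\begin{theorem}
\label{res.thm}On a compact geodesic orbit space, each of \textup{(R)}, \textup{(F)}, and \textup{(P)} is equivalent to the condition that $q\geq0$ on $\mathfrak{a}$.

Suppose that $q\geq0$ and that $c$ exceeds the largest eigenvalue of $q$. Then $\mathcal{L}$ is elliptic, and \textup{(\ref{res})} holds with
\[
d\mu_{\tau}(a)=\int_{x\in M}p_{\tau}(x,da)\,dx,
\]
where $p_{\tau}$ is the minimal heat kernel of $\partial_{\tau}-\mathcal{L}$. This is a $G$-invariant probability measure with a smooth, strictly positive density.
\end{theorem}

For a normal homogeneous metric, $q$ is the squared length in an invariant inner product. So the theorem includes the existence results of \cite{H,St,HM1}.

The strategy of finding the measure from a differential equation in $\tau$ is Thiemann's \cite{T1}. In \cite{HM1} the equation becomes the hyperbolic heat equation after reduction to one radial variable. Here no dual symmetric space is available, and the first term of (\ref{L}) has signature $(d,d)$. The second term vanishes on invariant functions. The main point is that it makes the sum elliptic when $q\geq0$.

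\textit{Proof of Theorem \ref{res.thm}}. We extend $q$ and $\ell$ to $\mathfrak{t}$ by orthogonal projection onto $\mathfrak{a}$, and then holomorphically to $\mathfrak{t}_{\C}$. We need two lemmas, whose proofs are deferred.

\begin{lemma}
\label{symbol.lem}For each $\eta\in T^{\ast}\MC$ there is $y\in\mathfrak{t}_{\C}$, conjugate under $G_{\C}$ to the semisimple part of $\Phi(\eta)$, such that $Q(\eta)=q(y)$.
\end{lemma}

\begin{lemma}
\label{elliptic.lem}If $q\geq0$ and $c$ exceeds the largest eigenvalue of $q$, then
\[
\re Q(\eta)+c\,|\im\Phi(\eta)|^{2}>0
\]
for every nonzero $\eta\in T^{\ast}\MC$.
\end{lemma}

\textit{Step 1: $q\geq0$ implies} (R). Every real covector on $\MC$ is $\im\eta$ for a unique $\eta\in T^{\ast}\MC$, and its $(1,0)$ part is $\eta/2i$. The second-order coefficients of $\mathcal{L}$, evaluated on this covector, give
\[
\tfrac{1}{4}\left(\re Q(\eta)+c\,|\im\Phi(\eta)|^{2}\right).
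\]
So $\mathcal{L}$ is elliptic by Lemma \ref{elliptic.lem}. It is real, annihilates constants, and commutes with $G$. Let $a_{t}$ be the minimal diffusion generated by $\mathcal{L}$, with $a_{0}$ distributed according to $dx$ on $M$. Its law $\mu_{\tau}$ at time $\tau$ is $G$-invariant. It has a smooth positive density, by parabolic regularity and the strong maximum principle.

For $F\in\A$ define
\[
u_{F}(a)=\int_{G}|F(ga)|^{2}\,dg.
\]
On $M$ this function equals $\Vert F\Vert^{2}$. By Schur orthogonality $u_{F}=\sum_{\Lambda}u_{F_{\Lambda}}$, where $F_{\Lambda}$ is the component of $F$ in $\A_{\Lambda}$. If $F\in\A_{\Lambda}$, then $\mathcal{L}u_{F}=\lambda(\Lambda)u_{F}$.

Let $T_{n}$ be the exit times from an exhaustion of $\MC$ by relatively compact open sets containing $M$, and put $\tau_{n}=\min(\tau,T_{n})$. Dynkin's formula gives
\begin{equation}
\mathbb{E}\left[e^{-\lambda(\Lambda)\tau_{n}}u_{F}(a_{\tau_{n}})\right]=\Vert F\Vert^{2},\qquad F\in\A_{\Lambda}.\label{dynkin}
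\end{equation}
Summing over components, we get $\sup_{n}\mathbb{E}[u_{F}(a_{\tau_{n}})]<\infty$ for every $F\in\A$.

We use this bound twice. First let $F_{k}$ be an orthonormal basis of some $\A(r)$ that generates the algebra $\A$. The function $\sum u_{F_{k}}=\sum|F_{k}|^{2}$ is proper. Hence $\mathbb{P}(T_{n}\leq\tau)\rightarrow0$, and the diffusion does not explode. Second, $u_{F}^{2}\leq u_{F^{2}}$, so the random variables in (\ref{dynkin}) are bounded in $L^{2}$. We may therefore let $n\rightarrow\infty$ there. Using the invariance of $\mu_{\tau}$, we obtain
\[
\int|F|^{2}d\mu_{\tau}=\int u_{F}\,d\mu_{\tau}=\sum_{\Lambda}e^{\tau\lambda(\Lambda)}\Vert F_{\Lambda}\Vert^{2},\qquad F\in\A,
\]
which is (\ref{moments}).

Now (R) implies (F) trivially, and it implies (P) by Theorem \ref{limit.thm}. It remains to deduce $q\geq0$ from each of these. Let $f_{1},f_{2}$ be highest weight vectors with weights $\Lambda_{1},\Lambda_{2}\in\Gamma$. Their products are again highest weight vectors. The differences $\Lambda_{1}-\Lambda_{2}$ form a lattice spanning $\mathfrak{a}$. By the parallelogram law, it therefore suffices to prove
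\begin{equation}
q(\Lambda_{1}+\Lambda_{2})\leq2q(\Lambda_{1})+2q(\Lambda_{2}).\label{convex}
\end{equation}

\textit{Step 2:} (F) \textit{implies} (\ref{convex}). We start from
\[
\int|f_{1}^{n}f_{2}^{n}|^{2}d\mu\leq\left(\int|f_{1}^{2n}|^{2}d\mu\right)^{1/2}\left(\int|f_{2}^{2n}|^{2}d\mu\right)^{1/2}.
\]
Apply (\ref{frame2}) to each integral and use $\Vert(f_{1}f_{2})^{n}\Vert\geq\Vert f_{1}f_{2}\Vert^{n}>0$. This gives, with $C$ independent of $n$,
\[
A\,e^{\tau\lambda(n\Lambda_{1}+n\Lambda_{2})}\leq B\,C^{n}e^{\tau[\lambda(2n\Lambda_{1})+\lambda(2n\Lambda_{2})]/2}.
\]
Taking logarithms, dividing by $n^{2}$, and letting $n\rightarrow\infty$ gives (\ref{convex}).

\textit{Step 3:} (P) \textit{implies} (\ref{convex}). At the point $a=\ba(\eta)$ put $\varrho(a)=|\eta|$ and $\zeta(a)=\varphi_{i}(\eta)$. Then $Q(\zeta)=\varrho^{2}$, and away from $M$ equation (\ref{cartan}) says that $\im\zeta=\varrho\,d\varrho$. For a highest weight vector $f\in\A_{\Lambda}$, let
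\[
w_{f}(r)=\max_{|\eta|=1}\log|f(\ba(r\eta))|,\qquad r\geq0.
\]
By the maximum principle, this is also the maximum of $\log|f|$ over the compact set $\{\varrho\leq r\}$. It is finite and locally Lipschitz in $r$.

Let $r>0$. At a maximizing point with $\varrho=r$ we have $d\log|f|=\kappa\,d\varrho$ for some $\kappa\geq0$, and $\kappa=w_{f}^{\prime}(r)$ whenever this derivative exists. Since $d\log|f|=\im(i\,df/f)$, it follows that $i\,df/f=(\kappa/r)\zeta$ there. Applying $Q$ and using Proposition \ref{spec.prop}, we get $q(\Lambda)=\kappa^{2}$. Hence
\[
w_{f}(r)=w_{f}(0)+r\sqrt{q(\Lambda)}.
\]
But $w_{f_{1}f_{2}}\leq w_{f_{1}}+w_{f_{2}}$. Letting $r\rightarrow\infty$ gives
\[
\sqrt{q(\Lambda_{1}+\Lambda_{2})}\leq\sqrt{q(\Lambda_{1})}+\sqrt{q(\Lambda_{2})},
\]
which implies (\ref{convex}). $\square$

We now supply the deferred proofs. Lemma \ref{symbol.lem} and Proposition \ref{spec.prop} are close in spirit to Knop's description of the center of the algebra of invariant differential operators \cite{Kp}. We give direct arguments.

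\textit{Proof of Lemma \ref{symbol.lem}}. Let $W$ be the Weyl group, $m$ its order, and $\rho$ half the sum of the positive roots. Write
\[
\prod_{w\in W}\bigl(X-\lambda(wy-\rho)\bigr)=\sum_{k=0}^{m}P_{k}(y)X^{m-k}.
\]
Each $P_{k}$ is a $W$-invariant polynomial of degree at most $2k$. Its part of degree $2k$ extends to an Ad-invariant polynomial $\tilde{P}_{k}$ on $\g_{\C}$. By the Harish-Chandra isomorphism \cite[Ch. V]{Kn}, there is a central element $Z_{k}$ of the enveloping algebra, of degree at most $2k$, acting on $\A_{\Lambda}$ as $P_{k}(\Lambda+\rho)$. As a differential operator on $M$, its symbol of order $2k$ is $\tilde{P}_{k}\circ\Phi$, in the convention where $-\Delta$ has symbol $Q$.

The operator $\sum_{k}Z_{k}(-\Delta)^{m-k}$ vanishes on each $\A_{\Lambda}$, because the factor with $w=1$ does. It is therefore zero, and its symbol of order $2m$ gives
\[
\sum_{k}\tilde{P}_{k}(\Phi(\eta))\,Q(\eta)^{m-k}=0.
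\]
This holds on $T^{\ast}M$, and hence by analytic continuation on $T^{\ast}\MC$.

Let $y_{0}\in\mathfrak{t}_{\C}$ be conjugate to the semisimple part of $\Phi(\eta)$. Invariant polynomials agree at $\Phi(\eta)$ and $y_{0}$, so the identity reads $\prod_{w}(Q(\eta)-q(wy_{0}))=0$. Take $y=wy_{0}$ for a suitable $w$. $\square$

\textit{Proof of Lemma \ref{elliptic.lem}}. Let $c_{0}$ be the largest eigenvalue of $q$, and let $y$ be as in Lemma \ref{symbol.lem}. The matrices $y$ and $\Phi(\eta)$ have the same eigenvalues $\sigma_{k}$, and $|\im y|^{2}=\sum(\re\sigma_{k})^{2}$. Choose an orthonormal basis in which $\Phi(\eta)$ is triangular. Its Hermitian part $i\im\Phi(\eta)$ then has diagonal entries $\re\sigma_{k}$. This gives Schur's inequality $|\im y|\leq|\im\Phi(\eta)|$, and so
\[
\re Q(\eta)=q(\re y)-q(\im y)\geq-c_{0}|\im\Phi(\eta)|^{2}.
\]

Thus $S=\re Q+c_{0}|\im\Phi|^{2}$ is a nonnegative real quadratic form on each fiber. If the expression in the lemma is not positive at $\eta$, then $\im\Phi(\eta)=0$ and $S(\eta)=0$. The Cauchy--Schwarz inequality for $S$ then gives $\re Q(\eta,\eta^{\prime})=0$ for all $\eta^{\prime}$ in the fiber. Since $Q$ is complex bilinear and nondegenerate, $\eta=0$. $\square$

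\textit{Proof of Proposition \ref{spec.prop}}. The principal symbols of the invariant differential operators span the invariant functions on $T^{\ast}M$ that are polynomial on the fibers. On a geodesic orbit space these functions are conserved, so they Poisson-commute with $Q$. Conversely, suppose they are conserved. Since they separate the $G$-orbits, the Hamiltonian vector field is tangent to the orbits. If it agrees at $\eta$ with the field generated by $\xi$, invariance gives $\varphi_{t}(\eta)=e^{t\xi}\eta$.

If $\Delta$ is a scalar on each $\A_{\Lambda}$, it commutes with all invariant operators. Taking symbols shows that $G/K$ is a geodesic orbit space.

Now assume the geodesic orbit property. Then commutation with $\Delta$ does not raise the order of an invariant operator $D$. We claim that it lowers the order. Let $D$ have order $m$. After subtracting an invariant operator of lower order, we may assume that its transpose with respect to $dx$ is $(-1)^{m}D$. Then $D^{\prime}=[\Delta,D]$ has order at most $m$ and has transpose $(-1)^{m+1}D^{\prime}$. Transposition multiplies the symbol of order $m$ by $(-1)^{m}$, so this symbol vanishes, as claimed.

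Hence $(\operatorname{ad}\Delta)^{m+1}D=0$. But $\operatorname{ad}\Delta$ is diagonalizable on $\operatorname{End}(\A_{\Lambda})$, because $\Delta$ is self-adjoint. Therefore $[\Delta,D]=0$.

Write $\A_{\Lambda}=V^{\ast}\otimes V^{K}$ with $V$ irreducible. Invariant operators act on the second factor. The enveloping algebra maps onto $\operatorname{End}(V)$. Averaging over $K$ shows that its $K$-invariant elements, which define invariant differential operators, realize all of $\operatorname{End}(V^{K})$. Since $\Delta$ commutes with these, it is a scalar on $\A_{\Lambda}$.

Finally, for highest weight vectors $f_{1},f_{2}$ the product rule for $\Delta$ gives
\[
-2Q\left(\frac{df_{1}}{f_{1}},\frac{df_{2}}{f_{2}}\right)=\lambda(\Lambda_{1}+\Lambda_{2})-\lambda(\Lambda_{1})-\lambda(\Lambda_{2}).
\]
The left side shows that this expression is additive in each weight. It therefore extends to a symmetric bilinear form $2q(\cdot,\cdot)$ on $\mathfrak{a}$. Then $\lambda(\Lambda)-q(\Lambda,\Lambda)$ is additive on $\Gamma$ and extends to a linear form $\ell$. Taking $f_{1}=f_{2}$ gives the last assertion. $\square$

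\section{The Segal--Bargmann representation\label{sb.sec}}

Let $\mathcal{H}L^{2}(\MC,\mu_{\tau})$ be the space of holomorphic functions on $\MC$ that are square-integrable with respect to $\mu_{\tau}$.

\begin{theorem}
\label{sb.thm}Let $\mu_{\tau}$ be a $G$-invariant measure satisfying \textup{(\ref{res})}, such as the one in Theorem \ref{res.thm}. Then $C_{\tau}$ is a unitary map of $L^{2}(M)$ onto $\mathcal{H}L^{2}(\MC,\mu_{\tau})$.
\end{theorem}

\textit{Proof}. Only surjectivity is in question. Let $F\in\mathcal{H}L^{2}(\MC,\mu_{\tau})$. Its isotypic components under $G$ are holomorphic, and so are determined by their restrictions to $M$. Hence they are functions $F_{\Lambda}\in\A_{\Lambda}$. Parseval's identity on $G$ gives
\[
\int_{G}|F(ga)|^{2}dg=\sum_{\Lambda}\int_{G}|F_{\Lambda}(ga)|^{2}dg.
\]
Integrating over $a$ and using (\ref{moments}), we find that $\sum\Vert e^{-\tau\Delta/2}F_{\Lambda}\Vert^{2}<\infty$. Thus $f=\sum e^{-\tau\Delta/2}F_{\Lambda}$ belongs to $L^{2}(M)$. The functions $C_{\tau}f$ and $F$ agree on $M$, and hence everywhere. $\square$

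\section{The case of spheres\label{sphere.sec}}

Let $J^{2}$ be the nonnegative Laplacian of the unit round sphere. By Ziller's classification \cite{Zi}, a homogeneous metric on a sphere is, up to scale and isometry, either round or in one of three families.

\begin{itemize}
\item[(I)] On $S^{2n+1}\subset\C^{n+1}$, $n\geq1$,
\[
-\Delta=J^{2}+bN^{2},\qquad b>-1,
\]
where $iN$ is the unit Hopf vector field.
\item[(II)] On $S^{4n+3}\subset\mathbb{H}^{n+1}$, $n\geq0$,
\[
-\Delta=J^{2}+b_{1}N_{1}^{2}+b_{2}N_{2}^{2}+b_{3}N_{3}^{2},\qquad b_{1}\geq b_{2}\geq b_{3}>-1.
\]
Here $iN_{s}$ is the vector field $x\mapsto xe_{s}$, and $e_{1},e_{2},e_{3}$ are the quaternion units. For $n=0$ we have $J^{2}=\sum N_{s}^{2}$, and we fix the scale by taking $b_{3}=0$.
\item[(III)] On $S^{15}$,
\[
-\Delta=J^{2}+bJ_{v}^{2},\qquad b>-1,
\]
where $J_{v}^{2}$ is the nonnegative Laplacian along the fibers of the Hopf map $S^{15}\rightarrow S^{8}$.
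\end{itemize}

A parameter $b$ multiplies lengths in the corresponding directions by $(1+b)^{-1/2}$. All the groups involved act linearly. So in every case $\A$ is the algebra of polynomials and $\MC$ is the quadric $S_{\C}^{d}$.

\begin{theorem}
\label{sphere.thm}For every homogeneous metric on a sphere, \textup{(R)}, \textup{(F)}, and \textup{(P)} are equivalent. In families \textup{(I)} and \textup{(III)} they hold if and only if $b\geq0$. In family \textup{(II)} they hold if and only if
\[
b_{1}\geq b_{2}=b_{3}\geq0.
\]
\end{theorem}

On $S^{3}$ the assertion about (P) is the theorem of \cite{ABI}, and we borrow from that paper the use of Euler's equations. When the $b_{s}$ are distinct, Theorem \ref{res.thm} is not available. We then use the idea that a spin-squeezed state \cite{KU} cannot be a mixture of spin coherent states; compare \cite{SDCZ}.

\textit{Proof of Theorem \ref{sphere.thm}}. We postpone the proof of the following lemma.

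\begin{lemma}
\label{squeeze.lem}In family \textup{(II)}, property \textup{(F)} implies $b_{2}=b_{3}$.
\end{lemma}

Suppose first that we are in family (II) with $b_{1}>b_{2}>b_{3}$. By the lemma, (F) and (R) fail. The momenta $n_{s}$ associated with the three Hopf fields Poisson-commute with the round kinetic energy. They therefore obey Euler's equations, namely $\dot{n}_{1}=\pm2(b_{2}-b_{3})n_{2}n_{3}$ and its cyclic permutations. These have a solution
\[
(n_{1},n_{2},n_{3})=(\kappa_{1}\operatorname{sech}t,\ \kappa_{2}\tanh t,\ \kappa_{3}\operatorname{sech}t)
\]
with real nonzero constants $\kappa_{s}$. It has a pole at $t=i\pi/2$. The corresponding geodesics do not extend to $\C$, so (P) fails too.

In the rest of family (II), the parameters are $b,b,b+b^{\prime}$ in some order. We take $G=\mathrm{U}(n+1)$, $\mathrm{Sp}(n+1)\times\mathrm{U}(1)$, and $\mathrm{Spin}(9)$ in the three families. The decomposition of the spherical harmonics of degree $k$ is well known; see, for example, \cite{BLP}. The highest weights and the eigenvalues of $-\Delta$ are as follows.
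\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\Lambda&\lambda(\Lambda)\\\hline
\text{(I)}&(\frac{k+m}{2},0,\ldots,0,-\frac{k-m}{2})&k(k+2n)+bm^{2}\\
\text{(II)}&(\frac{k+l}{2},\frac{k-l}{2},0,\ldots,0;\,m)&k(k+4n+2)+b\,l(l+2)+b^{\prime}m^{2}\\
\text{(III)}&(\frac{k}{2},\frac{l}{2},\frac{l}{2},\frac{l}{2})&k(k+14)+b\,l(l+6)
\end{array}
\]
The labels present in each row range over integers of equal parity with $k\geq l\geq|m|$, except that $l=k$ in (II) when $n=0$.

The eigenvalue depends only on $\Lambda$. So these are geodesic orbit spaces by Proposition \ref{spec.prop}, and Theorem \ref{res.thm} applies. The independent labels are linear coordinates on $\mathfrak{a}$, and $q$ is, respectively,
\[
k^{2}+bm^{2},\qquad k^{2}+bl^{2}+b^{\prime}m^{2},\qquad k^{2}+bl^{2}.
\]
These forms are nonnegative exactly when $b\geq0$ and $b^{\prime}\geq0$. (For $n=0$ in (II) the condition is just $b^{\prime}\geq0$, and then $b=b_{3}=0$.) This is the stated criterion. Finally, the round metric has $q=k^{2}$. $\square$

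\textit{Proof of Lemma \ref{squeeze.lem}}. Write the first quaternionic coordinate as $z+we_{2}$, with $z,w\in\mathbb{R}+\mathbb{R}e_{1}\cong\C$. Let $\mathcal{V}_{j}\subset\A$ be the space of homogeneous polynomials of degree $2j$ in $z$ and $w$. These are harmonic, so $J^{2}$ is a scalar on $\mathcal{V}_{j}$. Right multiplication by unit quaternions acts on $(z,w)$ through $\mathrm{SU}(2)$. Thus $\mathcal{V}_{j}$ is the representation of spin $j$, and $N_{s}^{2}=4L_{s}^{2}$ in terms of the usual spin operators. On $\mathcal{V}_{j}$ we therefore have $-\Delta=\text{const}-D$, where
\[
D=\alpha L_{2}^{2}+\beta L_{3}^{2},\qquad\alpha=4(b_{1}-b_{2})\geq0,\quad\beta=4(b_{1}-b_{3})\geq0.
\]
Put $\sigma=\alpha+\beta$ and $\delta=\beta-\alpha$. We must show that $\delta=0$.

Define an operator $T$ on $\mathcal{V}_{j}$ by $\langle F|T|F\rangle=\int|F|^{2}d\mu$. Then $T=\int|v_{a}\rangle\langle v_{a}|\,d\mu(a)$, where $v_{a}$ represents evaluation at $(z(a),w(a))\in\C^{2}$. Every point of $\C^{2}$ is a multiple of an $\mathrm{SU}(2)$-translate of $(1,0)$. So $v_{a}$ is a multiple of a translate of $z^{2j}$, that is, of a spin coherent state. In the spin coherent state pointing along a unit vector $\omega\in\mathbb{R}^{3}$,
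\[
\langle L_{s}^{2}\rangle=j^{2}\omega_{s}^{2}+\tfrac{j}{2}(1-\omega_{s}^{2})\geq\tfrac{j}{2}.
\]
Consequently
\begin{equation}
\tr(TD)\geq\tfrac{1}{2}\sigma j\,\tr T.\label{mixture}
\end{equation}

Let $\varepsilon_{j}$ be the lowest eigenvalue of $D$. By (\ref{frame2}), a positive multiple of $T$ lies between $Ae^{-\tau D}$ and $Be^{-\tau D}$. Hence
\[
\frac{\tr\left(T(D-\varepsilon_{j})\right)}{\tr T}\leq\frac{B}{A}\,\frac{\tr\left(e^{-\tau D}(D-\varepsilon_{j})\right)}{\tr e^{-\tau D}}\leq\frac{B}{A}\,\frac{\log(2j+1)}{\tau}.
\]
For the last step, note that the Gibbs state has entropy $\tau\langle D-\varepsilon_{j}\rangle+\log\tr e^{-\tau(D-\varepsilon_{j})}$. The second term is nonnegative, and the entropy is at most $\log(2j+1)$. Comparison with (\ref{mixture}) gives
\begin{equation}
\liminf_{j\rightarrow\infty}\varepsilon_{j}/j\geq\sigma/2.\label{lower}
\end{equation}

On the other hand, with $L_{\pm}=L_{2}\pm iL_{3}$ we have
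\[
D=\frac{\sigma}{2}\left(j(j+1)-L_{1}^{2}\right)-\frac{\delta}{4}(L_{+}^{2}+L_{-}^{2}).
\]
Its compression to the eigenvectors of $L_{1}$ with eigenvalues $j$ and $j-2$ is
\[
\frac{1}{2}\begin{pmatrix}\sigma j&-\delta\sqrt{j(2j-1)}\\-\delta\sqrt{j(2j-1)}&\sigma(5j-4)\end{pmatrix}.
\]
The variational principle gives
\[
\limsup_{j\rightarrow\infty}\varepsilon_{j}/j\leq\tfrac{3}{2}\sigma-\sqrt{\sigma^{2}+\delta^{2}/2}.
\]
This is compatible with (\ref{lower}) only if $\delta=0$. $\square$

In the first two families, a resolving measure can also be written down from (\ref{hm}). The construction is a quantum counterpart of the quotient construction in \cite{Sz,Ag}. We extend complex and quaternionic multiplication bilinearly to the complexified spheres, with $S^{1}\subset\mathbb{R}+\mathbb{R}e_{1}$. We let $\mu_{0}^{d}$ be the uniform probability measure on the real sphere.

\begin{proposition}
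In family \textup{(II)} with $b_{1}\geq b_{2}=b_{3}\geq0$, equation \textup{(\ref{res})} holds for the image of
\[
\mu_{\tau}^{4n+3}\times\mu_{b_{2}\tau}^{3}\times\mu_{(b_{1}-b_{2})\tau}^{1}
\]
under $(a,u,v)\mapsto auv$. In family \textup{(I)} with $b\geq0$, it holds for the image of $\mu_{\tau}^{2n+1}\times\mu_{b\tau}^{1}$ under $(a,v)\mapsto av$.
\end{proposition}

\textit{Proof}. For a polynomial $F$, integrate $|F(auv)|^{2}$ first over $v$. Equation (\ref{moments}) for the round circle replaces $F$ by $F_{1}=e^{\tau(b_{1}-b_{2})N_{1}^{2}/2}F$ and leaves an average over real $v$. This average is absorbed by the rotation invariance of the measure in $u$. In the same way, integration over $u$ replaces $F_{1}$ by $F_{2}=e^{\tau b_{2}\sum N_{s}^{2}/2}F_{1}$. Integration over $a$ then gives $\Vert e^{\tau J^{2}/2}F_{2}\Vert^{2}$. The three exponents commute and add up to $-\tau\Delta/2$, so (\ref{moments}) holds. Family (I) is the same with the middle step omitted. $\square$

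\section{Concluding remarks\label{conclusions.sec}}

Theorem \ref{sphere.thm} shows that the result of \cite{HM1} is unstable. In every odd dimension $d\geq3$ there are homogeneous metrics arbitrarily close to the round one whose coherent states do not form a frame for any measure or any $\tau$. In particular, positive curvature is not sufficient for (R). On $S^{3}$, family (II) describes a rigid body. Its coherent states resolve the identity exactly when the two largest moments of inertia are equal.

Family (III) shows why Theorem \ref{res.thm} is needed for existence. The Casimir operators of $\mathrm{SO}(16)$ and $\mathrm{Spin}(9)$ correspond to $b=0$ and $b=3$. For $b>3$ the kinetic energy is not a nonnegative combination of the two, so composing their heat operators does not produce $C_{\tau}$. Nevertheless these spheres have a unitary Segal--Bargmann transform and an entire Grauert tube.

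We have proved that (R) implies (P) on every compact homogeneous space, but we have proved the converse only for geodesic orbit spaces and for spheres. We do not know whether it holds in general.

\begin{thebibliography}{SDCZ}

\bibitem[Ag]{Ag} R. M. Aguilar, Symplectic reduction and the homogeneous complex Monge--Amp\`{e}re equation, \textit{Ann. Global Anal. Geom.} \textbf{19} (2001), 327--353.

\bibitem[ABI]{ABI} V. Aslam, D. Burns, and D. Irvine, Left-invariant Grauert tubes on $\mathrm{SU}(2)$, arXiv:1705.03359.

\bibitem[BKV]{BKV} J. Berndt, O. Kowalski, and L. Vanhecke, Geodesics in weakly symmetric spaces, \textit{Ann. Global Anal. Geom.} \textbf{15} (1997), 153--156.

\bibitem[BLP]{BLP} R. G. Bettiol, E. A. Lauret, and P. Piccione, Full Laplace spectrum of distance spheres in symmetric spaces of rank one, arXiv:2012.02349.

\bibitem[DHK]{DHK} B. K. Driver, B. C. Hall, and T. Kemp, The complex-time Segal--Bargmann transform, arXiv:1610.00090.

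\bibitem[GS]{GS} V. Guillemin and M. Stenzel, Grauert tubes and the homogeneous Monge--Amp\`{e}re equation, \textit{J. Differential Geom.} \textbf{34} (1991), 561--570.

\bibitem[H]{H} B. C. Hall, The Segal--Bargmann ``coherent state'' transform for compact Lie groups, \textit{J. Funct. Anal.} \textbf{122} (1994), 103--151.

\bibitem[HK]{HK} B. C. Hall and W. D. Kirwin, Adapted complex structures and the geodesic flow, arXiv:0811.3083.

\bibitem[HM1]{HM1} B. C. Hall and J. J. Mitchell, Coherent states on spheres, \textit{J. Math. Phys.} \textbf{43} (2002), 1211--1236; arXiv:quant-ph/0109086.

\bibitem[HM2]{HM2} B. C. Hall and J. J. Mitchell, Coherent states for a 2-sphere with a magnetic field, arXiv:1112.1443.

\bibitem[HI]{HI} S. Halverscheid and A. Iannuzzi, Maximal complexifications of certain homogeneous Riemannian manifolds, \textit{Trans. Amer. Math. Soc.} \textbf{355} (2003), 4581--4594.

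\bibitem[KU]{KU} M. Kitagawa and M. Ueda, Squeezed spin states, \textit{Phys. Rev. A} \textbf{47} (1993), 5138--5143.

\bibitem[Kn]{Kn} A. W. Knapp, \textit{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"{a}user, 2002.

\bibitem[Kp]{Kp} F. Knop, A Harish-Chandra homomorphism for reductive group actions, \textit{Ann. of Math.} \textbf{140} (1994), 253--288.

\bibitem[KR]{KR} K. Kowalski and J. Rembieli\'{n}ski, Quantum mechanics on a sphere and coherent states, \textit{J. Phys. A} \textbf{33} (2000), 6035--6048.

\bibitem[KV]{KV} O. Kowalski and L. Vanhecke, Riemannian manifolds with homogeneous geodesics, \textit{Boll. Un. Mat. Ital. B} (7) \textbf{5} (1991), 189--246.

\bibitem[KOS]{KOS} B. Kr\"{o}tz, G. \'{O}lafsson, and R. Stanton, The image of the heat kernel transform on Riemannian symmetric spaces of the noncompact type, arXiv:math/0407391.

\bibitem[KTX]{KTX} B. Kr\"{o}tz, S. Thangavelu, and Y. Xu, The heat kernel transform for the Heisenberg group, arXiv:math/0401243.

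\bibitem[LS]{LS} L. Lempert and R. Sz\H{o}ke, Global solutions of the homogeneous complex Monge--Amp\`{e}re equation and complex structures on the tangent bundle of Riemannian manifolds, \textit{Math. Ann.} \textbf{290} (1991), 689--712.

\bibitem[SDCZ]{SDCZ} A. S{\o}rensen, L.-M. Duan, J. I. Cirac, and P. Zoller, Many-particle entanglement with Bose--Einstein condensates, \textit{Nature} \textbf{409} (2001), 63--66.

\bibitem[St]{St} M. Stenzel, The Segal--Bargmann transform on a symmetric space of compact type, \textit{J. Funct. Anal.} \textbf{165} (1999), 44--58.

\bibitem[Sz]{Sz} R. Sz\H{o}ke, Adapted complex structures and Riemannian homogeneous spaces, \textit{Ann. Polon. Math.} \textbf{70} (1998), 215--220.

\bibitem[T1]{T1} T. Thiemann, Reality conditions inducing transforms for quantum gauge field theory and quantum gravity, \textit{Classical Quantum Gravity} \textbf{13} (1996), 1383--1403.

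\bibitem[T2]{T2} T. Thiemann, Complexifier coherent states for quantum general relativity, arXiv:gr-qc/0206037.

\bibitem[Zi]{Zi} W. Ziller, Homogeneous Einstein metrics on spheres and projective spaces, \textit{Math. Ann.} \textbf{259} (1982), 351--358.

\bibitem[Zw]{Zw} M. Zworski, \textit{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
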